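\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{remark}
\newtheorem*{msone}{$\Diamond$ Model Setting 1}
\newtheorem*{mstwo}{$\Diamond$ Model Setting 2}
\renewcommand{\theprop}{\arabic{section}.\Alph{prop}}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\var}{var}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dtv}{d_{TV}}
\newcommand{\eps}{\varepsilon}

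\begin{document}

\title{Dependent thinnings in total variation:\\ necessary and sufficient conditions without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorem of Kallenberg and Brown determines when dependent thinnings with small retention probabilities converge in distribution. Estimates in total variation, such as those in [Schuhmacher, Electron.\ J.\ Probab.\ {\bf 14} (2009), 1080--1116], rest on mixing conditions. We show that no such conditions are needed for point processes with bounded relative entropy per point. Whatever the dependence between the process and the retention field, the thinnings converge in total variation if and only if their void probabilities converge uniformly. The entropy bound cannot be relaxed. We also bound the distance to a Poisson process explicitly in terms of linear statistics. For a stationary process, the thinnings are asymptotically Poisson in total variation exactly if there are no Bragg peaks. On the whole space, in Ornstein's distance, they are so exactly if the conditional intensity given the Pinsker $\sigma$-field is constant. Applications are given to thinning by a Boolean model and to Mat\'ern thinning of Gibbs processes at arbitrary activity.
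\end{abstract}

\section{Introduction}

Let $\xi$ be a simple point process on a compact metric space $\X$, and let $\pi$ be a measurable $[0,1]$-valued random field on $\X$, the \emph{retention field}, which may depend on $\xi$. Given $\xi$ and $\pi$, keep each point $x$ of $\xi$ independently with probability $\pi(x)$. The points kept form the \emph{thinning} $\xi_\pi$. Its limit theory is governed by the random measure $\Lambda(A):=\int_A\pi\,d\xi$.

\begin{thm}[Kallenberg \cite{Kal}, Brown \cite{Br79}]\label{thm:kb}
Suppose that $\sup_x\pi_n(x)\to0$ in probability. Then $(\xi_n)_{\pi_n}$ converges in distribution if and only if $\Lambda_n$ converges in distribution to a random measure $\Lambda$. The limit is then the Cox process $\Cox(\Lambda)$.
\end{thm}

This theorem assumes nothing about dependence. For total variation, the metric that controls every statistic of the point pattern, the results known to us do. Schuhmacher \cite{S05,S09} estimated the distance from $\xi_\pi$ to a Poisson process by the method of Barbour and Brown \cite{BB}. The total variation bound in \cite{S09} requires $\pi$ to depend locally on $\xi$, and it contains two coefficients for the long range dependence in $\xi$ and in $\pi$. Later work uses Papangelou intensities \cite{DV}, or disagreement couplings for subcritical Gibbs processes \cite{LO}; see also \cite{HOS}. These approaches give sufficient conditions. A mixing-free result of a different, one-sided kind was recently obtained by Fang and Wang \cite{FW}, following Li \cite{Li}: a thinned spread random set is stochastically dominated by a product measure.

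The present article gives the total variation counterpart of Theorem~\ref{thm:kb}. Apart from small retention probabilities, its only hypothesis is a quantitative form of having a density: the relative entropy per point with respect to a Poisson process stays bounded. Under this hypothesis, \emph{convergence in total variation is equivalent to uniform convergence of $\EE e^{-\Lambda_n(A)}$ over all Borel sets $A$} (Theorem~\ref{thm:main}). For a Poisson limit it is therefore enough that $\sup_A\var\Lambda_n(A)\to0$, a condition on two moments. Theorem~\ref{thm:rate} adds an explicit bound that holds for windows of any size.

For the $p$-thinning of a stationary process, convergence in distribution after rescaling only requires the spatial average of the process to be constant. Theorem~\ref{thm:stat} identifies what is needed in stronger senses. In total variation, on windows of volume of order $1/p$, the process must be uncorrelated with every plane wave. For a coupling on the whole space, it must be uncorrelated with every random field of zero entropy.

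The proofs split the process into exchangeable layers. A thin layer carries little information about a thick one. So the conditional intensity given the thin layer, used as a test function on the thick layer, behaves almost like a deterministic function. Several ingredients have earlier sources. The entropy increment argument for Theorem~\ref{thm:cox} is a point process form of the pinning lemma \cite{Mon,RT}; compare the finite de Finetti theorem in \cite{BGK} and, for counts, the law of thin numbers \cite{HJK}. Distance bounds by conditional intensities go back to \cite{Br83,KLS}, and the birth process we use appears for a one-point space in \cite{KL}. Mutual information is used to control adaptively chosen test functions in \cite{RZ}. That sparse observations reveal the zero entropy part of a process is a theme of \cite{FPW,Sew}.

Our results do not supersede those of \cite{S09}. The main theorems need small retention probabilities, and we reach $\{0,1\}$-valued retention fields only when they are independent of $\xi$. For finite range dependence, our rate is the square root of the one obtained there.

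Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:main} states and proves the main results, and Section~\ref{sec:app} returns to the two applications considered in \cite{S09}. Three technical lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

For a measure $\mu$ and a function $v$ we write $\mu(v):=\int v\,d\mu$ and $|\mu|:=\mu(\X)$. For $W\subset\RR^d$, $|W|$ is the volume. Reference measures, denoted by $m$ or $\nu$, are finite and diffuse, and $\Po(m)$ is the law of the Poisson process with expectation measure $m$. In the arguments of distances and entropies we identify a process with its law. For the Mecke formula and Palm theory we refer to \cite{LP}.

\subsection{Thinnings and metrics}

The expectation measure of $\xi_\pi$ is $\mu:=\EE\Lambda$. Since $|\prod(1-t_i)-\prod e^{-t_i}|\le\sum t_i^2$ for $t_i\in[0,1]$, we have
\begin{equation}\label{eq:void}
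 \bigl|\PP[\xi_\pi(A)=0]-\EE e^{-\Lambda(A)}\bigr|\le p|\mu|\qquad\text{if }\pi\le p .
\end{equation}

Besides $\dtv(P,Q):=\sup_B|P(B)-Q(B)|$ we use the Hamming distance $d_H(P,Q)$. This is the minimum, over all couplings, of the expected number of points in the symmetric difference. Put $\nabla_xF(\varrho):=F(\varrho+\delta_x)-F(\varrho)$. By the Kantorovich--Rubinstein theorem for lower semicontinuous metrics \cite[Theorem~1.14]{Vil}, $d_H(P,Q)$ is the supremum of $\int F\,dP-\int F\,dQ$ over bounded $F$ with $|\nabla_xF|\le1$.

\subsection{Relative entropy}

Write $H(\cdot\,|\,\cdot)$ for relative entropy, $I(\cdot\,;\cdot)$ for mutual information, and $\psi(t):=t\log t-t+1$. The Donsker--Varadhan inequality states that
\begin{equation}\label{eq:dv}
 \EE F(X)\le H(X\,|\,Q)+\log\int e^F\,dQ ,
\end{equation}
and $H(X\,|\,Q)$ is the least constant for which this holds for all bounded $F$. In particular,
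\begin{equation}\label{eq:dvi}
 \EE F(X,Y)\le I(X;Y)\qquad\text{if }\EE e^{F(X,y)}\le1\text{ for every }y .
\end{equation}

Part (i) of the next lemma is the reason why arbitrary retention fields can be allowed.

\begin{lem}\label{lem:ent}
Let $\zeta$ and $\xi$ be point processes on $\X$.
\begin{enumerate}
\item[(i)] If $\zeta\le\xi$ almost surely, then $H(\zeta\,|\Po(m))\le H(\xi\,|\Po(m))+|m|$.
\item[(ii)] $H(\zeta\,|\Po(\EE\zeta))\le H(\zeta\,|\Po(m))$.
\item[(iii)] If the $k$-th factorial moment measure of $\zeta$ is at most $m^{\otimes k}$ for every $k$, then $\zeta$ has a density bounded by $e^{|m|}$ with respect to $\Po(m)$. Hence $H(\zeta\,|\Po(m))\le|m|$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i) and (ii) we may assume the right hand side to be finite.

(i) For bounded $F$ we have $F(\zeta)\le\log\sum_{\varrho\subset\xi}e^{F(\varrho)}$. For $\eta\sim\Po(m)$ the Mecke formula gives $\EE\sum_{\varrho\subset\eta}e^{F(\varrho)}=e^{|m|}\EE e^{F(\eta)}$. By \eqref{eq:dv},
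\[
 \EE F(\zeta)\le H(\xi\,|\Po(m))+|m|+\log\EE e^{F(\eta)} .
\]

(ii) Write $\EE\zeta=gm$. The density of $\Po(gm)$ with respect to $\Po(m)$ is $e^{m(1-g)}\prod_{x\in\varrho}g(x)$. Under the law of $\zeta$ its logarithm has expectation $m(\psi(g))\ge0$.

(iii) The Janossy measures are bounded by the factorial moment measures.
\end{proof}

\subsection{Splitting a point process into layers}\label{ssec:layers}

Let $\zeta$ have density $L_1$ with respect to $\Po(m)$, and suppose that $D:=H(\zeta\,|\Po(m))<\infty$. Then $\EE|\zeta|<\infty$ by \eqref{eq:dv}. Give the points independent marks, uniform on $[0,1]$. Let $\zeta_{s,t}$ consist of the points with marks in $(s,t]$, so that $\zeta_s:=\zeta_{0,s}$ is an $s$-thinning. Let $\F_s$ be generated by the marked points with marks at most $s$.

The marked process has density $L_1$, evaluated at the unmarked pattern, with respect to $\Po(m\otimes\Leb)$. In the same sense, the marked points whose marks lie in a given set of length $s$ have density
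\[
 L_s(\varrho):=\int L_1(\varrho+\sigma)\,\Po((1-s)m)(d\sigma).
\]
For $0\le s<1$ put $\rho_s(x):=L_s(\zeta_s+\delta_x)/L_s(\zeta_s)$. The Mecke formula for the reference process gives
\begin{equation}\label{eq:cond}
 \EE\bigl(\zeta_{t,t'}(dx)\bigm|\F_s\bigr)=(t'-t)\,\rho_s(x)\,m(dx)\qquad\text{for }s\le t<t'\le1 .
\end{equation}
(Applied to the indicator of $\{L_s=0\}$, it also shows that this set contributes nothing.) Thus $(\rho_s)$ is a martingale under $\PP\otimes m$, and $\rho_0m=\EE\zeta$. Likewise, if $G_s(x)$ is a bounded measurable function of $(x,s)$ and of the marked points with marks below $s$, then
\begin{equation}\label{eq:comp}
 \EE\sum_{\text{marked points }(x,s)}G_s(x)=\int_0^1\EE\, m(G_s\rho_s)\,ds .
\end{equation}

\begin{lem}\label{lem:info}
Let $s\le\frac12$.
\begin{enumerate}
\item[(i)] The mutual information between $\F_s$ and the marked points with marks in $(\frac12,1]$ is at most $2sD$.
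\item[(ii)] $\Psi(s):=\EE\,m(\psi(\rho_s))\le2D$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Put $D(s):=H(\zeta_s\,|\Po(sm))\in[0,D]$. Under the reference law, disjoint marked layers are independent. Hence two layers of lengths $s$ and $r$ have mutual information $D(s+r)-D(s)-D(r)$. Two layers of length $r$ have conditional mutual information $D(s+2r)-2D(s+r)+D(s)$ given a third of length $s$. As this is non-negative, the bounded function $D(\cdot)$ is convex. The information in question is therefore at most
\[
 D(\tfrac12+s)-D(\tfrac12)\le2s\bigl(D(1)-D(\tfrac12)\bigr)\le2sD .
\]

(ii) Let $u$ be $\log\rho_s$ truncated to $[-K,K]$. Under the reference law, $\exp\bigl(\zeta_{1/2,1}(u)-\frac12m(e^u-1)\bigr)$ has mean one. So \eqref{eq:dv} and \eqref{eq:cond} give $\frac12\EE\,m(u\rho_s-e^u+1)\le D$. The integrand is non-negative and increases to $\psi(\rho_s)$ as $K\to\infty$.
\end{proof}

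\subsection{Distance estimates in terms of conditional intensities}

The following is a version of the compensator bounds of \cite{Br83,KLS}. We include a short proof. Here $0/0:=0$.

\begin{prop}\label{prop:interp}
Let $0\le a<a+p<1$ and
\[
 \Delta:=\int_a^{a+p}\EE\,m\Bigl(\frac{(\rho_s-\rho_a)^2}{\rho_s+\rho_a}\Bigr)\,ds .
\]
Then
\[
 \dtv\bigl(\zeta_p,\Cox(p\rho_am)\bigr)\le\tfrac52\sqrt\Delta,\qquad
 d_H\bigl(\zeta_p,\Cox(p\rho_am)\bigr)\le\int_a^{a+p}\EE\,m(|\rho_s-\rho_a|)\,ds .
\]
\end{prop}
\begin{proof}
The layer $\zeta_{a,a+p}$ has the law of $\zeta_p$. For bounded $F$ and $s\in[a,a+p]$ put
\[
 F_s(\varrho):=\int F(\varrho+\sigma)\,\Po((a+p-s)\rho_am)(d\sigma).
\]
Write $X_s:=F_s(\zeta_{a,s})$ and $Y_s(x):=\nabla_xF_s(\zeta_{a,s-})$. The process $X$ jumps by $Y_s(x)$ at a marked point $(x,s)$, and between jumps it has derivative $-m(\rho_aY_s)$. Abbreviate $\langle G\rangle:=\int_a^{a+p}\EE\,m(G_s)\,ds$. By \eqref{eq:comp},
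\begin{align}
 \EE X_{a+p}-\EE X_a&=\langle(\rho_s-\rho_a)Y_s\rangle,\label{eq:first}\\
 \EE X_{a+p}^2-\EE X_a^2&=\langle\rho_sY_s^2\rangle+2\langle(\rho_s-\rho_a)X_sY_s\rangle.\label{eq:second}
\end{align}
The left hand side of \eqref{eq:first} is the difference of the expectations of $F$ under the two laws. If $|\nabla_xF|\le1$, then $|Y_s|\le1$, which gives the bound for $d_H$.

For $\dtv$ take $|F|\le\frac12$ and put $Q:=\langle(\rho_s+\rho_a)Y_s^2\rangle<\infty$. By Cauchy--Schwarz, \eqref{eq:first} is at most $\sqrt{\Delta Q}$, and \eqref{eq:second} gives $\langle\rho_sY_s^2\rangle\le\frac14+\sqrt{\Delta Q}$. Since $x+y\le4x+(x-y)^2/(x+y)$ for $x,y\ge0$, and $|Y_s|\le1$, we obtain
\[
 Q\le1+4\sqrt{\Delta Q}+\Delta .
\]
If $\Delta\le\frac14$, this forces $\sqrt Q\le\frac52$. If $\Delta>\frac14$, the claim is trivial.
\end{proof}

\section{The distance bounds and limit theorems}\label{sec:main}

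\subsection{Setting}

Let $\pi\le p$ for a constant $0<p\le\frac12$. Then $\xi_\pi$ is the $p$-thinning of $\zeta:=\xi_{\pi/p}$. For a reference measure $\nu$ put
\begin{equation}\label{eq:h}
 h(\nu):=p\,H\bigl(\zeta\bigm|\Po(\nu/p)\bigr).
\end{equation}
By Lemma~\ref{lem:ent}, for \emph{every} retention field $\pi\le p$,
\[
 h(\mu)\le h(\nu)\le p\,H\bigl(\xi\bigm|\Po(\nu/p)\bigr)+|\nu| .
\]
When $\xi$ has of the order of $1/p$ points, $h$ is thus controlled by the relative entropy of $\xi$ per point.

\begin{defi}
Let $\nu_n$ be reference measures on spaces $\X_n$, with $\sup_n|\nu_n|<\infty$. A sequence of thinnings $(\xi_n)_{\pi_n}$ is \emph{regular} with respect to $(\nu_n)$ if there are constants $p_n\to0$ with $\pi_n\le p_n$ and $\sup_nh_n(\nu_n)<\infty$. Non-negative measurable random fields $g_n$ are \emph{uniformly integrable} if $\sup_n\EE\,\nu_n((g_n-K)_+)\to0$ as $K\to\infty$.
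\end{defi}

For the stationary theory, let $\zeta$ be a stationary point process on $\RR^d$ with intensity $\lambda\in(0,\infty)$ and finite specific relative entropy:
\begin{equation}\label{eq:spec}
 \mathfrak h:=\sup_{W\text{ cube}}|W|^{-1}H\bigl(\zeta|_W\bigm|\Po(\lambda\Leb|_W)\bigr)<\infty .
\end{equation}
By Lemma~\ref{lem:ent}, this property passes from $\xi$ to $\zeta=\xi_{\pi_0}$ for any jointly stationary field $\pi_0$, provided $\zeta$ has positive intensity. Results on $\zeta_p$ therefore cover the dependent thinnings $\xi_{p\pi_0}$.

We say that $\zeta$ has a \emph{Bragg peak} at $k\in\RR^d$ if
\begin{equation}\label{eq:bragg}
 \lim_{|W|\to\infty}|W|^{-1}\,\EE\Bigl|\int_We^{-ik\cdot x}\bigl(\zeta(dx)-\lambda\,dx\bigr)\Bigr|>0 .
\end{equation}
The limit along cubes exists, as the proof below shows. For processes with second moments, Bragg peaks are the atoms of the Bartlett spectrum. There are none if the pair correlation function tends to $1$ at infinity.

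Let $\theta_x$ be the shifts, $(\zeta\circ\theta_x)(A)=\zeta(A+x)$. The \emph{Pinsker $\sigma$-field} $\Pi$ consists of the events $G\in\sigma(\zeta)$ for which $(1_G\circ\theta_z)_{z\in\ZZ^d}$ has zero entropy per site. Put
\[
 \delta:=\sup\sum_j\EE\bigl|\EE(\zeta(A_j)\,|\,\Pi)-\lambda|A_j|\bigr| ,
\]
where the supremum is over finite Borel partitions $(A_j)$ of $C:=[0,1)^d$. Finally, let
\[
 \bar d_p:=\lim_{n\to\infty}n^{-d}\,d_H\bigl(\zeta_p|_{nC},\Po(p\lambda\Leb|_{nC})\bigr),
\]
which exists by superadditivity. This is Ornstein's distance, the least intensity of unmatched points in a stationary coupling. The ratio $\bar d_p/p$ tends to zero when all but a vanishing fraction of the points can be matched exactly.

\subsection{Results}

The first result replaces the atomic measure $\Lambda$ by a random measure with a density.

\begin{thm}[Cox approximation]\label{thm:cox}
If $h:=h(\nu)<\infty$, there is a non-negative measurable random field $f$ with $\EE(f\nu)=\mu$ and $\EE\,\nu(\psi(f))\le2h$ such that
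\[
 \dtv\bigl(\xi_\pi,\Cox(f\nu)\bigr)\le10\sqrt{ph} .
\]
\end{thm}

Our main result is as follows.

\begin{thm}[Kallenberg--Brown theorem in total variation]\label{thm:main}
Let $\chi_n:=(\xi_n)_{\pi_n}$ be regular with respect to $(\nu_n)$. Let $\chi_n'$ be either a second such sequence, with associated random measures $\Lambda_n'$, or a sequence of Cox processes directed by $\Lambda_n'=g_n\nu_n$ with $(g_n)$ uniformly integrable. Then the following are equivalent, the suprema being over all Borel sets.
\begin{enumerate}
\item[(a)] $\dtv(\chi_n,\chi_n')\to0$;
\item[(b)] $\sup_A\bigl|\PP[\chi_n(A)=0]-\PP[\chi_n'(A)=0]\bigr|\to0$;
\item[(c)] $\sup_A\bigl|\EE e^{-\Lambda_n(A)}-\EE e^{-\Lambda_n'(A)}\bigr|\to0$.
\end{enumerate}
In particular, if $\X_n$ and $\nu_n$ do not depend on $n$, then $\chi_n$ converges in total variation if and only if $\EE e^{-\Lambda_n(A)}$ converges uniformly in $A$. The limit is a Cox process.
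\end{thm}

\begin{cor}[Poisson case]\label{cor:po}
For a regular sequence,
\[
 \dtv\bigl((\xi_n)_{\pi_n},\Po(\mu_n)\bigr)\to0\quad\Longleftrightarrow\quad\sup_A\EE|\Lambda_n(A)-\mu_n(A)|\to0 .
\]
\end{cor}

Concentration of the linear statistics $\Lambda(v)$ also yields explicit bounds, with no restriction on $|\mu|$.

\begin{thm}[Explicit bounds]\label{thm:rate}
Let $\mu$ be finite and diffuse, with $h:=h(\mu)<\infty$. Suppose that $\kappa\ge1$ and $\beta\ge0$ satisfy
\begin{equation}\label{eq:laplace}
 \log\EE\exp\Bigl(\frac{\Lambda(v)-\mu(v)}p\Bigr)\le\frac{\kappa\,\mu(v^2)}p+\beta
\end{equation}
for all measurable $v\colon\X\to\RR$ with $|v|\le1/(4\kappa)$. Then
\begin{align*}
 \dtv\bigl(\xi_\pi,\Po(\mu)\bigr)&\le10\sqrt{\kappa p(h+\beta)},\\
 d_H\bigl(\xi_\pi,\Po(\mu)\bigr)&\le6\sqrt{\kappa p|\mu|(h+\beta)} .
\end{align*}
\end{thm}

For a stationary process with \eqref{eq:spec} that satisfies \eqref{eq:laplace} with fixed $\kappa$ and $\beta=0$, the $p$-thinning is thus within $O(p\sqrt{|W|})$ of Poisson on a cube $W$, and $\bar d_p=O(p^{3/2})$.

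\begin{thm}[Stationary case]\label{thm:stat}
Let $\zeta$ be stationary and satisfy \eqref{eq:spec}.
\begin{enumerate}
\item[(i)] Let $p_n\to0$, and let $W_n$ be cubes such that $p_n|W_n|$ has a positive finite limit. Then $\dtv\bigl(\zeta_{p_n}|_{W_n},\Po(p_n\lambda\Leb|_{W_n})\bigr)\to0$ if and only if $\zeta$ has no Bragg peaks.
\item[(ii)] We have $\bar d_p\ge p\delta$ for all $p$, and $\lim_{p\to0}\bar d_p/p=\delta$.
\item[(iii)] If the tail $\sigma$-field of $\zeta$ is trivial, then $\zeta$ has no Bragg peaks and $\delta=0$.
\end{enumerate}
\end{thm}

\begin{rem}[The entropy bound cannot be relaxed]
Let $|\nu|=1$ and let $\ell$ be prime. Divide $\X$ into $\ell^2$ cells of equal measure, indexed by $\mathbb F_\ell^2$. Let $B$ be the union of the cells on a uniformly random affine line, and take $\xi\sim\Cox(\ell1_B\nu/p)$ and $\pi\equiv p$. Then $\mu=\nu$ and $h(\nu)\le\log\ell$. The events that two distinct cells lie in $B$ are negatively correlated, so $\var\Lambda(A)\le p+1/\ell$ for every $A$. However, three points of $\xi_\pi$ always lie in collinear cells, which for three independent points has probability $O(1/\ell)$. Corollary~\ref{cor:po} thus fails if $h_n$ may tend to infinity, however slowly.
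\end{rem}

\begin{rem}[Sharpness of Theorem~\ref{thm:rate}]
Take $\X=[0,N]$, $\pi\equiv p$ and $\beta=0$.

If $\xi$ has one independent uniform point in each unit interval, then $\kappa=1$ and $h=pN$, and the bound is $10p\sqrt N$. The distance is at least $1-((1+p)e^{-p})^N$. So the range $p^2N\to0$ cannot be extended.

If $\xi$ is Poisson with random intensity $1\pm\eps$, each sign having probability $\frac12$, take $p=1/N\le\eps^2\le1$. Then $h\le\eps^2$, one may take $\kappa=1+\eps^2N$, and the bound is at most $15\eps^2$. The void probabilities of $\X$ differ by $e^{-1}(\cosh\eps-1)\ge\eps^2/6$. Here the bound is attained up to its constant.
\end{rem}

\begin{rem}[The three modes of convergence differ]
A uniformly shifted lattice with independent Gaussian displacements is ergodic and satisfies \eqref{eq:spec}, but has Bragg peaks. Its rescaled thinnings converge in distribution and not in total variation.

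A Cox process on $\RR$ whose intensity is a bounded non-constant function of a mixing flow of zero entropy, such as a horocycle flow, has no Bragg peaks. Yet $\delta>0$, because the lower bound in the proof of (ii) applies equally with $\Pi$ replaced by the $\sigma$-field of the flow.
\end{rem}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:cox}]
Use Subsection~\ref{ssec:layers} with $m=\nu/p$, so that $D=h/p$. The function $\Psi$ is non-negative, and it is non-decreasing by Jensen's inequality. Let $N:=\lfloor1/(2p)\rfloor\ge1/(4p)$. By Lemma~\ref{lem:info}(ii) there is $a\in\{0,p,\dots,(N-1)p\}$ with
\[
 \Psi(a+p)-\Psi(a)\le2D/N\le8pD .
\]
For $s\in[a,a+p]$, the inequality $(t-1)^2/(t+1)\le2\psi(t)$ and the martingale property give
\[
 \EE\,m\Bigl(\frac{(\rho_s-\rho_a)^2}{\rho_s+\rho_a}\Bigr)
 \le2\,\EE\,m\Bigl(\rho_s\log\frac{\rho_s}{\rho_a}-\rho_s+\rho_a\Bigr)=2\bigl(\Psi(s)-\Psi(a)\bigr).
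\]
Hence $\Delta\le16p^2D=16ph$ in Proposition~\ref{prop:interp}. Take $f:=\rho_a$. Then $\EE(f\nu)=p\rho_0m=\mu$ and $\EE\,\nu(\psi(f))=p\Psi(a)\le2h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $K>e$ we have $(t-K)_+\le\psi(t)/(\log K-1)$. So for a regular sequence, the fields $f_n$ given by Theorem~\ref{thm:cox} are uniformly integrable, and $|\mu_n|$ is bounded. By \eqref{eq:void}, (b) and (c) are equivalent. Clearly (a) implies (b).

Assume (b). By Theorem~\ref{thm:cox} we may replace each regular sequence by Cox processes with uniformly integrable densities, at a cost tending to zero in total variation. This preserves (b), and Lemma~\ref{lem:coxcomp} yields (a).

For the last assertion, apply the equivalence to arbitrary pairs of subsequences and use the completeness of $\dtv$. The limit is a Cox process by Theorem~\ref{thm:kb}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:po}]
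The densities $\EE f_n$ of $\mu_n$ are uniformly integrable by Jensen's inequality, so Theorem~\ref{thm:main} applies with $\Lambda_n'=\mu_n$. Put $X:=\Lambda_n(A)-\mu_n(A)$. Since $\EE X=0$,
\[
 \EE e^{-\Lambda_n(A)}-e^{-\mu_n(A)}=e^{-\mu_n(A)}\,\EE(e^{-X}-1+X).
\]
The left hand side is at most $\EE|X|$. The right hand side is at least $\frac13e^{-|\mu_n|}\EE\min(X^2,|X|)$. As $|\mu_n|$ is bounded, (c) is equivalent to the stated condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Take $m=\mu/p$, so that $\rho_0=1$ and $D=h/p$. Fix $s\le p$ and put
\[
 \tau:=\frac1{2\kappa},\qquad w:=\frac{\rho_s-1}{\rho_s+1},\qquad
 \Delta_s:=\EE\,m\Bigl(\frac{(\rho_s-1)^2}{\rho_s+1}\Bigr).
\]
The layer $\zeta_{1/2,1}$ has the law of $\xi_{\pi/(2p)}$. For a \emph{deterministic} function $u$ with $|u|\le1$, Condition~\eqref{eq:laplace} with $v=\tau u/2$ therefore gives
\[
 \EE\prod_{x\in\zeta_{1/2,1}}(1+\tau u(x))
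 =\EE\prod_{x\in\xi}\Bigl(1+\frac{\tau\pi(x)u(x)}{2p}\Bigr)
 \le\exp\Bigl(\frac\tau2m(u)+\frac\tau8m(u^2)+\beta\Bigr).
\]
Now insert the $\F_s$-measurable function $w$ for $u$. By \eqref{eq:dvi}, Lemma~\ref{lem:info}(i) and \eqref{eq:cond},
\begin{equation}\label{eq:key}
 \tfrac12\EE\,m\bigl(\rho_s\log(1+\tau w)-\tau w\bigr)-\tfrac\tau8\EE\,m(w^2)\le2sD+\beta .
\end{equation}
We have $\log(1+t)\ge t-t^2$ for $|t|\le\frac12$. Both $w^2$ and $\rho_sw^2$ are at most $(\rho_s-1)w=(\rho_s-1)^2/(\rho_s+1)$. So the left hand side of \eqref{eq:key} is at least
\[
 \Bigl(\frac{\tau-\tau^2}2-\frac\tau8\Bigr)\Delta_s\ge\frac\tau8\Delta_s .
\]
Hence $\Delta_s\le16\kappa(2sD+\beta)$ and $\Delta=\int_0^p\Delta_s\,ds\le16\kappa p(h+\beta)$. Proposition~\ref{prop:interp} with $a=0$ gives the bound for $\dtv$. Since $\int_0^p\EE\,m(\rho_s+1)\,ds=2|\mu|$, it also gives $d_H\le\sqrt{2|\mu|\Delta}$ by Cauchy--Schwarz.
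\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Mark the points of $\zeta$ on all of $\RR^d$, and define $\zeta_{s,t}$ and $\F_s$ as before. We work on the space of marked patterns, on which the shifts act. By Lemma~\ref{lem:palm} there is an integrable $\F_{1/2}$-measurable random variable $\rho$ with
\begin{equation}\label{eq:rho}
 \EE\bigl(\zeta_{1/2,1}(dx)\bigm|\F_{1/2}\bigr)=\tfrac\lambda2\,\rho\circ\theta_x\,dx .
\end{equation}

(i) Let $u$ be deterministic, supported in a cube $W$, with $|u|\le1$. Given $\zeta$, the difference $\zeta_{1/2,1}(u)-\zeta_{1/2}(u)$ is a sum with independent random signs. Its $L^1$-norm is therefore at most $\sqrt{\lambda|W|}$, and so is that of its conditional expectation given $\F_{1/2}$. With \eqref{eq:rho} this yields
\begin{equation}\label{eq:close}
 \EE\Bigl|\zeta(u)-\lambda\int u(x)\,\rho\circ\theta_x\,dx\Bigr|\le3\sqrt{\lambda|W|}.
\end{equation}
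Put $\phi:=\rho-1$. The sequence in (i) is regular with respect to $\nu_n=p_n\lambda\Leb|_{W_n}$. By Corollary~\ref{cor:po} and \eqref{eq:close}, the convergence in (i) is equivalent to
\begin{equation}\label{eq:unif}
 \sup_{|u|\le1}|W_n|^{-1}\,\EE\Bigl|\int_{W_n}u(x)\,\phi\circ\theta_x\,dx\Bigr|\to0 .
\end{equation}
(We may pass from sets to functions by writing $u$ as a mixture of signed indicators.) By the mean ergodic theorem, $|W|^{-1}\int_We^{-ik\cdot x}\phi\circ\theta_x\,dx$ converges in $L^1$ along $W=[0,L]^d$ to some $\phi_k$. By \eqref{eq:close}, the limit in \eqref{eq:bragg} is $\lambda\EE|\phi_k|$. Thus \eqref{eq:unif} excludes Bragg peaks.

Conversely, suppose that all $\phi_k$ vanish. Let $\mathcal K$ be the $\sigma$-field generated by the bounded eigenfunctions of $(\theta_x)$. If $g$ is one of them, with frequency $k$, then $\EE(\phi\bar g)=\EE(\phi_k\bar g)=0$. Bounded eigenfunctions are closed under products and conjugation, so $\EE(\phi\,|\,\mathcal K)=0$. Hence $\phi$ is an $L^1$-limit of bounded variables $\phi'$ with $\EE(\phi'\,|\,\mathcal K)=0$, and it suffices to prove \eqref{eq:unif} for these.

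Every square integrable eigenfunction is $\mathcal K$-measurable, since its modulus is invariant and it can be truncated. So the spectral measure of $\phi'$ has no atoms. By Wiener's lemma, $c(x):=\EE(\phi'\cdot\phi'\circ\theta_x)$ satisfies
\[
 \EE\Bigl|\int_Wu(x)\,\phi'\circ\theta_x\,dx\Bigr|^2\le\int_W\int_W|c(x-y)|\,dx\,dy=o(|W|^2),
\]
uniformly in $|u|\le1$. This proves \eqref{eq:unif}.

(ii) For the lower bound, fix a partition $(A_j)$ of $C$ and let $S$ be the corresponding sum in the definition of $\delta$. Let $Z_j$ be the sign of $\EE(\zeta(A_j)\,|\,\Pi)-\lambda|A_j|$. On $W=nC$ define $u:=Z_j\circ\theta_z$ on $A_j+z$, for $z\in\ZZ^d$. This random function takes finitely many values, has Shannon entropy $H(u)=o(n^d)$, and satisfies
\[
 \EE\Bigl(\zeta_p(u)-p\lambda\int u\Bigr)=pS|W| .
\]
On an extension of the probability space, let $\eta\sim\Po(p\lambda\Leb|_W)$ be coupled optimally with $\zeta_p|_W$. For deterministic $v$ with $|v|\le1$ and for $0<t\le1$, we have $\log\EE e^{t(\eta(v)-p\lambda\int v)}\le t^2p\lambda|W|$. Since $I(\eta;u)\le H(u)$, Inequality~\eqref{eq:dvi} gives
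\[
 d_H(\zeta_p|_W,\eta)\ge\EE\bigl(\zeta_p(u)-\eta(u)\bigr)\ge pS|W|-H(u)/t-tp\lambda|W| .
\]
Divide by $|W|$, let $n\to\infty$ and then $t\to0$. We obtain $\bar d_p\ge pS$, and hence $\bar d_p\ge p\delta$.

For the upper bound, let $s\le p\le\frac12$. By \eqref{eq:cond} and \eqref{eq:rho}, the field $\rho_s(x)$ belonging to $\zeta|_W$ is the conditional expectation of $\rho\circ\theta_x$ given a sub-$\sigma$-field of $\F_p$. Proposition~\ref{prop:interp} with $a=0$ and Jensen's inequality give
\[
 \bar d_p\le p\lambda\,\EE\bigl|\EE(\rho\,|\,\F_p)-1\bigr| .
\]
Put $\G:=\bigcap_{s>0}\F_s$ and $\bar\rho:=\EE(\rho\,|\,\G)$. By reverse martingale convergence,
\begin{equation}\label{eq:upper}
 \limsup_{p\to0}\bar d_p/p\le\lambda\,\EE|\bar\rho-1| .
\end{equation}
By Lemma~\ref{lem:germ}, $\G\subset\Pi\subset\sigma(\zeta)$ up to null sets. As $\G$ is shift invariant, \eqref{eq:rho} then gives
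\[
 \EE(\zeta(A)\,|\,\G)=2\,\EE(\zeta_{1/2,1}(A)\,|\,\G)=\lambda\int_A\bar\rho\circ\theta_x\,dx .
\]
Along the dyadic partitions of $C$, the sums $\sum_j\EE\bigl|\EE(\zeta(A_j)\,|\,\G)-\lambda|A_j|\bigr|$ therefore converge to $\lambda\EE|\bar\rho-1|$. Each sum is at most $\delta$ by Jensen's inequality. Together with \eqref{eq:upper}, this proves (ii).

(iii) By \eqref{eq:close}, $\lambda\phi_k$ is the $L^1$-limit of the averages in \eqref{eq:bragg}. It is thus tail measurable with mean zero, and so vanishes. By Lemma~\ref{lem:germ}, $\G$ is trivial. Hence $\bar\rho=1$, and $\delta=0$ by \eqref{eq:upper} and (ii).
\end{proof}

\section{Applications}\label{sec:app}

A point process on $\RR^d$ satisfies a \emph{Ruelle bound} with constant $c$ if its correlation functions obey $r_k\le c^k$ for all $k$. For a stationary process this implies \eqref{eq:spec}, by Lemma~\ref{lem:ent}.

\subsection{Thinning by a Boolean model}

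\begin{msone}
Let $\xi$ be a stationary point process on $\RR^d$ with intensity $\lambda>0$ that satisfies a Ruelle bound. Let $\Xi$ be an independent stationary Boolean model of Euclidean balls with radii at most $R$, and put $a:=\PP[0\notin\Xi]$. On a cube $W$ let $\pi(x):=q\,1\{x\notin\Xi\}$, so that $\mu=qa\lambda\Leb|_W$. $\Diamond$
\end{msone}

We first take $q=1$. Let $d\ge2$ and $W_n=[0,n]^d$. Let the models $\Xi_n$ have a fixed germ intensity, with $a_n=n^{-d}$ and $R_n=O((\log n)^{1/d})$. For a Poisson process $\xi$, Corollary~4.E of \cite{S09} (arXiv version) states that $\dtv(\xi_{\pi_n},\Po(\mu_n))=O((\log n)^{-(d-1)})$. We can now say exactly which other processes share this limit.

\begin{prop}\label{prop:bool}
In this regime, $\dtv(\xi_{\pi_n},\Po(\mu_n))\to0$ if and only if $\xi$ has no Bragg peaks.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:stat}(i) it suffices to show that $\dtv(\xi_{\pi_n},\xi_{a_n}|_{W_n})\to0$. We drop the index $n$. Put $\nu:=a\Leb|_W$, a probability measure, and $T:=\int_W\pi$, so that $\EE T=1$.

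By the quoted result for unit intensity, $\dtv(\Cox(\pi\Leb),\Po(\nu))\to0$. In particular $\EE e^{-T}\to e^{-1}$, which gives $T\to1$ in probability as in the proof of Corollary~\ref{cor:po}. So we may replace $\pi$ by $\pi':=\pi1\{T\le2\}$.

Put $b_k:=\EE(\pi'/a)^{\otimes k}$. For $k\ge1$, the $k$-th Janossy density of $\Cox(\pi'\Leb)$ with respect to $\nu^{\otimes k}$ is $\EE\bigl(e^{-T}(\pi'/a)^{\otimes k}\bigr)$. Its $L^1$-distance from $e^{-1}$ tends to zero, and its distance from $e^{-1}b_k$ is at most $2^k\EE|e^{-T}-e^{-1}|\to0$. Hence $\|b_k-1\|_1\to0$, while $\|b_k-1\|_1\le2^k+1$.

The factorial moment densities of $\xi_{\pi'}$ and $\xi_a|_W$ with respect to $\nu^{\otimes k}$ are $r_kb_k$ and $r_k$. The inversion formula for Janossy densities \cite[Section~5.4]{DVJ} gives
\[
 \dtv(\xi_{\pi'},\xi_a|_W)\le\sum_{k\ge1}\frac{(2c)^k}{k!}\|b_k-1\|_1 ,
\]
which tends to zero by dominated convergence.
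\end{proof}

For small $q$ we obtain explicit bounds. Assume that
\begin{equation}\label{eq:subpo}
 r_k\le\lambda^k\quad\text{and}\quad\EE e^{\xi(v)}\le\exp\Bigl(\lambda\int(e^v-1)\Bigr)
\end{equation}
for all $k$ and all bounded $v$ of compact support. Every stationary determinantal process with Hermitian kernel satisfies \eqref{eq:subpo}, by Hadamard's inequality and $\det(I+B)\le e^{\operatorname{tr}B}$ for self-adjoint $B\ge-I$. This includes the sine and Ginibre processes.

\begin{prop}
Under Model Setting 1 with \eqref{eq:subpo} and $q\le\frac12$,
\[
 \dtv(\xi_\pi,\Po(\mu))\le10\sqrt{q\,|\mu|\,\bigl(1+2\lambda(4R)^d\bigr)\bigl(1+\log(1/a)\bigr)} .
\]
\end{prop}
\begin{proof}
We apply Theorem~\ref{thm:rate} with $p=q$, $\beta=0$ and $\kappa=1+2b$, where $b:=\lambda(4R)^d$. By Lemma~\ref{lem:ent}(iii), the density of $\zeta=\xi|_{W\setminus\Xi}$ with respect to $\Po(a\lambda\Leb|_W)$ is at most $e^{a\lambda|W|}a^{-|\zeta|}$. Hence $h\le|\mu|(1+\log(1/a))$.

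Let $|v|\le1/(4\kappa)$ be supported in $W$, and put $w:=e^v-1$, so that $w-v\le v^2$ and $w^2\le2v^2$. Tile $\RR^d$ by cubes $Q_i$ of side $2R$, and put $X_i:=\lambda\int_{Q_i}w\,(1_{\Xi^c}-a)$. Conditioning on $\Xi$ and using \eqref{eq:subpo}, we bound the left hand side of \eqref{eq:laplace} by
\[
 a\lambda\int v^2+\log\EE e^{\sum_iX_i}.
\]
The $X_i$ are centred and fall into $2^d$ classes of independent variables. They satisfy $|2^dX_i|\le1$ and $\EE X_i^2\le a\lambda^2(2R)^d\int_{Q_i}w^2$. By H\"older's inequality and $e^t\le1+t+t^2$ for $|t|\le1$,
\[
 \log\EE e^{\sum_iX_i}\le2^d\sum_i\EE X_i^2\le2b\,a\lambda\int v^2 .
\]
This verifies \eqref{eq:laplace}.
\end{proof}

\subsection{Mat\'ern thinning of Gibbs processes}

\begin{mstwo}
Let $\xi$ be a stationary Gibbs process on $\RR^d$ that is extremal among all Gibbs processes for its potential and satisfies a Ruelle bound. Fix $r\ge0$, and let $\zeta$ consist of the points of $\xi$ that have no other point within distance $r$. Assume that $\zeta$ has intensity $\lambda>0$, and retain each of its points with probability $q$. $\Diamond$
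\end{mstwo}

The Ruelle bound holds for every non-negative potential, with $c$ the activity, and for tempered Gibbs processes with a superstable, lower regular pair potential \cite{Rue}. We assume neither uniqueness nor any rate of mixing.

\begin{prop}
Under Model Setting 2, as $q\to0$, we have $\bar d_q=o(q)$, and
\[
 \dtv\bigl(\zeta_q|_W,\Po(q\lambda\Leb|_W)\bigr)\to0
\]
for cubes $W$ such that $q|W|$ has a positive finite limit.
\end{prop}
\begin{proof}
The process $\zeta$ inherits the Ruelle bound. An extremal Gibbs process has a trivial tail $\sigma$-field \cite{Pre}, and every tail event of $\zeta$ is one of $\xi$. Apply Theorem~\ref{thm:stat}.
\end{proof}

Richthammer \cite{Ric} proved that all Gibbs measures of the hard disk model in the plane are translation invariant. The proposition therefore applies to every extremal hard disk process, at every activity.

\section*{Appendix}
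\renewcommand{\thesubsection}{A.\arabic{subsection}}
\renewcommand{\theprop}{A.\Alph{prop}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{subsection}{0}\setcounter{prop}{0}\setcounter{equation}{0}

\subsection{From void probabilities to total variation}

\begin{lem}\label{lem:coxcomp}
Let $\sup_n|\nu_n|<\infty$, and let $M_n=f_n\nu_n$ and $M_n'=f_n'\nu_n$ with $(f_n)$ and $(f_n')$ uniformly integrable. If $\sup_A|\EE e^{-M_n(A)}-\EE e^{-M_n'(A)}|\to0$, then $\dtv(\Cox(M_n),\Cox(M_n'))\to0$.
\end{lem}
\begin{proof}
We drop the index $n$. Norms and scalar products refer to $\nu^{\otimes k}$. The difference of the $k$-th Janossy densities is
\[
 J_k:=\EE\bigl(e^{-|M|}f^{\otimes k}\bigr)-\EE\bigl(e^{-|M'|}f'^{\otimes k}\bigr),
\]
and the distance equals $\frac12\sum_{k\ge0}\|J_k\|_1/k!$. The expected numbers of points are bounded, so the tail of this sum is uniformly small. It remains to show that $\|J_k\|_1\to0$ for fixed $k$. For $k=0$ this is part of the hypothesis.

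We first claim that
\begin{equation}\label{eq:cut}
 \sup_{0\le u\le1}|\langle J_k,u^{\otimes k}\rangle|\to0 .
\end{equation}
Since $\nu$ is diffuse, every $u$ with $0\le u\le1$ is a weak$^*$ limit in $L^\infty(\nu)$ of indicators. As $M$ and $M'$ have densities, the hypothesis extends from indicators to all such $u$. The function
\[
 z\mapsto\EE e^{-M(1-zu)}-\EE e^{-M'(1-zu)}=\sum_{k\ge0}\frac{z^k}{k!}\langle J_k,u^{\otimes k}\rangle
\]
is analytic and bounded by $2$ on the unit disc. Along any sequence $u=u_n$ it tends to zero on $[0,1)$. By Vitali's theorem its coefficients tend to zero, which proves \eqref{eq:cut}.

Now fix $K\ge1$ and $\eps>0$. Put $\eps_K:=\sup_n\EE\,\nu\bigl((f-K)_++(f'-K)_+\bigr)$ and
\[
 U:=\EE\bigl(e^{-|M|}(f\wedge K)^{\otimes k}\bigr)-\EE\bigl(e^{-|M'|}(f'\wedge K)^{\otimes k}\bigr).
\]
Then $|U|\le K^k$. Since $ke^{-t}t^{k-1}\le k!$, we also have $\|J_k-U\|_1\le k!\,\eps_K$. Choose a polynomial $P$, independent of $n$, with $|P(t)|\le1$ and $tP(t)\ge|t|-\eps$ on $[-K^k,K^k]$. Then
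\[
 \|J_k\|_1\le2k!\,\eps_K+\eps|\nu|^k+\langle J_k,P(U)\rangle .
\]
A product of functions of the form $u^{\otimes k}$ is again of this form. So $U^i$ is an integral of functions $u^{\otimes k}$ with $0\le u\le K^i$ against a signed measure of total variation at most $2^i$. By \eqref{eq:cut}, $\langle J_k,P(U)\rangle\to0$. Finally let $\eps\to0$ and $K\to\infty$.
\end{proof}

\subsection{Conditional intensities on the whole space}

In this subsection $\zeta$ is stationary and satisfies \eqref{eq:spec}.

\begin{lem}\label{lem:palm}
There is an integrable $\F_{1/2}$-measurable $\rho$ that satisfies \eqref{eq:rho}.
\end{lem}
\begin{proof}
For a cube $W$, let $\rho^W$ be the field $\rho_{1/2}$ belonging to $\zeta|_W$ and $m=\lambda\Leb|_W$. Consider on $\F_{1/2}\otimes\mathcal B(C)$ the measure $Q(G\times A):=\frac2\lambda\EE\bigl(1_G\,\zeta_{1/2,1}(A)\bigr)$. With $W_j:=[-j,j+1]^d$, the fields $\rho^{W_j}$ are the densities of $Q$ with respect to $\PP\otimes\Leb$ on an increasing, generating sequence of $\sigma$-fields.

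Put $e_j:=\EE\int_C\psi(\rho^{W_j})\,dx$ and $V:=[0,n]^d$. There are $(n-2j)^d$ points $z\in\ZZ^d$ with $W_j+z\subset V$. By stationarity, Jensen's inequality and Lemma~\ref{lem:info}(ii),
\[
 (n-2j)^de_j\le\EE\int_V\psi(\rho^V)\,dx\le2\mathfrak hn^d/\lambda .
\]
Hence $e_j\le2\mathfrak h/\lambda$. The martingale $(\rho^{W_j})$ is thus uniformly integrable, and $Q\ll\PP\otimes\Leb$.

It follows that the Palm measure $\PP^0(G):=\frac2\lambda\EE\int_C1_G\circ\theta_x\;\zeta_{1/2,1}(dx)$ is absolutely continuous with respect to $\PP$ on $\F_{1/2}$. Let $\rho$ be its density. The refined Campbell theorem gives \eqref{eq:rho}.
\end{proof}

\begin{lem}\label{lem:germ}
Every $G\in\G=\bigcap_{s>0}\F_s$ coincides almost surely with a tail event of $\zeta$, and this event belongs to $\Pi$.
\end{lem}
\begin{proof}
Put $Z:=1_G$ and let $B\subset\RR^d$ be bounded. For each $s>0$, $Z$ is a function of the marked points of $\zeta_s$. Let $Z_s$ be this function evaluated after deleting the points in $B$. Then $\PP[Z_s\ne Z]\le s\lambda|B|\to0$.

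Given $\zeta$, the variable $Z$ is therefore independent of the marks in $B$, for every $B$. So it is conditionally constant, and $Z=\EE(Z\,|\,\zeta)=\lim_{s\to0}\EE(Z_s\,|\,\zeta)$ in $L^1$. The last expression depends only on $\zeta|_{B^c}$. This proves the first assertion.

Fix $s,\eps\in(0,\frac12)$. Choose a $\{0,1\}$-valued function $Y$ of the marked points of $\zeta_s$ in a bounded set, with $\PP[Y\ne Z]\le\eps$. Let $Y'$ be the same function evaluated after adding $\frac12$ modulo $1$ to all marks. This operation preserves $\PP$ and does not change $\zeta$, so $\PP[Y'\ne Z]\le\eps$. Moreover, $Y'$ depends only on marked points with marks in $(\frac12,1]$.

Let $\mathbf Z$, $\mathbf Y$ and $\mathbf Y'$ be the arrays of shifts of these variables by $z\in\{0,\dots,n-1\}^d$. In the following line $H$ denotes Shannon entropy, and $h_2$ is the binary entropy function. Fano's inequality and Lemma~\ref{lem:info}(i), applied in a cube of side $n+O(1)$, give
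\[
 H(\mathbf Z)\le I(\mathbf Y;\mathbf Y')+H(\mathbf Z\,|\,\mathbf Y)+H(\mathbf Z\,|\,\mathbf Y')
 \le2s\mathfrak h\,(n+O(1))^d+2n^dh_2(\eps).
\]
The entropy per site is thus at most $2s\mathfrak h+2h_2(\eps)$. As $s$ and $\eps$ are arbitrary, it is zero.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BB} A.~D. Barbour and T.~C. Brown. Stein's method and point process approximation. \emph{Stochastic Process. Appl.} 43 (1992), 9--31.
\bibitem{BGK} M. Berta, L. Gavalakis and I. Kontoyiannis. A third information-theoretic approach to finite de Finetti theorems. \emph{Proc. IEEE ISIT}, 2024.
\bibitem{Br79} T.~C. Brown. Position dependent and stochastic thinning of point processes. \emph{Stochastic Process. Appl.} 9 (1979), 189--193.
\bibitem{Br83} T.~C. Brown. Some Poisson approximations using compensators. \emph{Ann. Probab.} 11 (1983), 726--744.
\bibitem{DVJ} D.~J. Daley and D. Vere-Jones. \emph{An Introduction to the Theory of Point Processes, Vol.~I}. Second edition, Springer, 2003.
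\bibitem{DV} L. Decreusefond and A. Vasseur. Stein's method and Papangelou intensity for Poisson or Cox process approximation. arXiv:1807.02453.
\bibitem{FW} X. Fang and T. Wang. A note on a result of Chen Li: the thinning problem via the kernel method. arXiv:2609.18458.
\bibitem{FPW} H. Furstenberg, Y. Peres and B. Weiss. Perfect filtering and double disjointness. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31 (1995), 453--465.
\bibitem{HJK} P. Harremo\"es, O. Johnson and I. Kontoyiannis. Thinning, entropy, and the law of thin numbers. \emph{IEEE Trans. Inform. Theory} 56 (2010), 4228--4244.
\bibitem{HOS} C. Hirsch, M. Otto and A.~M. Svane. Normal and Poisson approximation for Gibbs point processes with pair potentials. arXiv:2601.18695.
\bibitem{KLS} Yu.~M. Kabanov, R.~Sh. Liptser and A.~N. Shiryaev. Weak and strong convergence of the distributions of counting processes. \emph{Theory Probab. Appl.} 28 (1983).
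\bibitem{Kal} O. Kallenberg. Limits of compound and thinned point processes. \emph{J. Appl. Probab.} 12 (1975), 269--278.
\bibitem{KL} B. Klartag and J. Lehec. Poisson processes and a log-concave Bernstein theorem. \emph{Studia Math.} 247 (2019), 85--107.
\bibitem{LO} G. Last and M. Otto. Disagreement coupling of Gibbs processes with an application to Poisson approximation. arXiv:2104.00737.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{Li} C. Li. On $p$-spread measures. arXiv:2609.08967.
\bibitem{Mon} A. Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.} 19 (2008), 385--403.
\bibitem{Pre} C. Preston. \emph{Random Fields}. Lecture Notes in Mathematics 534, Springer, 1976.
\bibitem{RT} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{Proc. SODA}, 2012.
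\bibitem{Ric} T. Richthammer. Translation-invariance of two-dimensional Gibbsian point processes. \emph{Comm. Math. Phys.} 274 (2007), 81--122.
\bibitem{Rue} D. Ruelle. Superstable interactions in classical statistical mechanics. \emph{Comm. Math. Phys.} 18 (1970), 127--159.
\bibitem{RZ} D. Russo and J. Zou. Controlling bias in adaptive data analysis using information theory. \emph{Proc. AISTATS}, 2016.
\bibitem{S05} D. Schuhmacher. Distance estimates for Poisson process approximations of dependent thinnings. \emph{Electron. J. Probab.} 10 (2005), 165--201.
\bibitem{S09} D. Schuhmacher. Distance estimates for dependent thinnings of point processes with densities. \emph{Electron. J. Probab.} 14 (2009), 1080--1116; arXiv:math/0701728.
\bibitem{Sew} B. Seward. Weak containment and Rokhlin entropy. \emph{Geom. Funct. Anal.} 26 (2016), 1210--1254.
\bibitem{Vil} C. Villani. \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.
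\end{thebibliography}

\end{document}
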